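\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{\overline M}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}

\title{Volumes and tautological invariants of the Hassett--Keel models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For every $g\geq 3$ and $n\geq 0$, we compute the degrees of the log canonical
models of $\M_{g,n}$ through the second flip of the Hassett--Keel program.
Equivalently, we compute the volume of $s\lambda-\delta+\psi$ for
$s>39/4-\epsilon$. The answer is a finite graph sum of Hodge integrals. It
follows from a wall-crossing formula that determines the Euler characteristic
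of every tautological vector bundle on these models. This extends to both flips
the comparison of Cavalieri--Gallegos--Ross--Van Over--Wise for the first
divisorial contraction.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
The Hassett--Keel program describes the log canonical models
\[
 \operatorname{Proj}\bigoplus_m H^0\big(\M_{g,n},
 \lfloor m(K+\alpha\delta+(1-\alpha)\psi)\rfloor\big)
\]
as moduli spaces of singular curves. Cusps appear at $\alpha=9/11$, tacnodes at
$\alpha=7/10$, and ramphoid cusps at $\alpha=2/3$. The first step is a
divisorial contraction \cite{HH1}. The next two are flips, constructed by
Hassett--Hyeon \cite{HH2} and by Alper--Fedorchuk--Smyth--van der Wyck
\cite{AFSW,AFS2,AFS3}.

A basic problem is to compute the tautological invariants of these models,
beginning with their degrees. Cavalieri, Gallegos, Ross, Van Over and Wise
solved it for the divisorial contraction \cite{CGRVW}, by pulling back classes
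along the morphism from $\M_{g,n}$. In genus one, Smyth computed the
$\psi$-integrals on his alternative compactifications \cite{Sm}. To our
knowledge, no formula valid in all genera was known after either flip.

There are two difficulties. The flipped models receive no morphism from
$\M_{g,n}$, and their moduli stacks are in general not Deligne--Mumford. We
therefore work with Euler characteristics, which remain defined. We solve the
problem for all the models of \cite{AFS3} with $g\geq 3$. We prove nothing about
later steps of the program.

The characters that produce the critical slopes were computed by
Alper--Fedorchuk--Smyth \cite{AFS1}. Our general tools are Teleman's
quantization theorem \cite{Te} and localization by local cohomology, as developed
by Teleman--Woodward \cite{TW} and Halpern-Leistner \cite{HL}. The point of the
proof is that only the strata on one side of each wall contribute, and these are
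indexed by the number of new singularities. The elliptic chains and Weierstrass
chains on the other side never have to be enumerated.

\subsection{The statement of the results}
Let $\lambda=\lambda_1$, $\psi=\sum\psi_i$ and
$\kappa=\kappa_1=12\lambda-\delta+\psi$. We put
\[
 L=\kappa-a\lambda=(12-a)\lambda-\delta+\psi .
\]
This is proportional to $K+\alpha\delta+(1-\alpha)\psi$ when
$a=12-13/(2-\alpha)$. The singularity $A_r:y^2=x^{r+1}$ appears at the wall
$a=a_r$, where
\[
 a_2=1,\qquad a_3=2,\qquad a_4=9/4 .
\]

An \emph{atomic graph} of type $(g,n)$ is a stable graph of genus $g$ with $n$
legs, together with a set of vertices called \emph{atoms}, such that
\begin{enumerate}
\item the genus and valence $(g_v,n_v)$ of each atom are $(1,1)$, $(1,2)$ or
$(2,1)$;
\item every edge has at least one end on an atom.
\end{enumerate}
In the three cases of (1) we say that the atom has type $r(v)=2,3,4$
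respectively. The other vertices are called \emph{cores}. There are finitely
many atomic graphs of each type. To a core we attach the polynomial
\[
 P_{g,n}(u_1,\dots,u_n)=\int_{\M_{g,n}}
 \exp\Big(\kappa-a\lambda+\sum u_i\psi_i\Big),
\]
whose coefficients are computed by Faber's algorithm \cite{Fa}. Writing
$x_+=\max(x,0)$, we attach to the atoms the functions
\[
 \rho_2(u)=\frac{(a-1-u)_+}{24},\qquad
 \rho_3(u)=-\frac{(a-2-u)_+^2}{48},\qquad
 \rho_4(u)=\frac{(4a-9-u)_+^4}{46080}.
\]
Each edge $e$ carries a variable $u_e\geq0$. We set $u_h=u_e$ for both halves
$h$ of $e$, and $u_h=0$ for a leg $h$. Summing over atomic graphs of type
$(g,n)$, we define
\begin{equation}\label{G}
 G_{g,n}(a)=\sum_\Gamma\frac1{|\Aut\Gamma|}\int_{\mathbb R_{\geq0}^{E(\Gamma)}}
 \prod_{\text{cores }v}P_{g_v,n_v}\big((u_h)_{h\in v}\big)
 \prod_{\text{atoms }v}\rho_{r(v)}\Big(\sum_{h\in v}u_h\Big)\,du .
\end{equation}

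\begin{theorem}\label{thm_volume}
Let $g\geq3$ and $n\geq0$. There is $\epsilon>0$ such that, for all
$a<9/4+\epsilon$,
\[
 \vol\big(\M_{g,n},\kappa-a\lambda\big)=(3g-3+n)!\;G_{g,n}(a).
\]
\end{theorem}

This is the leading term of an exact formula in $K$-theory, Theorem
\ref{thm_main}, which allows arbitrary tautological insertions.

For $n=0$ the graph sum has a closed form. Let $t(z)=\sum t_kz^k$ and
\[
 \mathcal F=\sum_{2g-2+n>0}\frac{\hbar^{g-1}}{n!}\int_{\M_{g,n}}
 e^{\kappa-a\lambda}\prod_{i=1}^n t(\psi_i),\qquad
 D(u)=\sum_{k\geq0}\frac{u^k}{k!}\frac{\partial}{\partial t_k}.
\]
Put $J=\hbar\rho_2+\hbar^2\rho_4$. Let $\mathsf K$ be the integral operator on
$[0,\infty)$ with kernel $\hbar\rho_3(u+v)$, let $\mathsf R=(1-\mathsf K)^{-1}$,
and write $\langle f_1,f_2\rangle=\int_0^\infty f_1f_2\,du$.

\begin{corollary}\label{cor_potential}
As formal series in $\hbar$,
\[
 \exp\sum_{g\geq2}\hbar^{g-1}G_{g,0}=
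 \frac{\exp\Big(\frac1{2\hbar}\langle J,\mathsf RJ\rangle
 +\langle J,\mathsf RD\rangle
 +\frac\hbar2\langle D,\mathsf K\mathsf RD\rangle\Big)\,
 e^{\mathcal F}\big|_{t=0}}{\sqrt{\det(1-\mathsf K)}} .
\]
\end{corollary}

\begin{corollary}\label{cor_regularity}
For $g\geq5$, the function $s\mapsto\vol(\M_g,s\lambda-\delta)$ is $C^3$ but not
$C^4$ at $s=10$, and $C^4$ but not $C^5$ at $s=39/4$.
\end{corollary}

\subsection{Plan of the paper}
Section \ref{sec_stacks} collects the known facts that we use. In Section
\ref{sec_loc} we cross a single wall. In Section \ref{sec_wc} we iterate this
and prove the results above. In Section \ref{sec_three} we test the formula
against the invariant theory of plane quartics.

\subsection{Conventions}
We work over $\mathbb C$ and put $d=3g-3+n$. The volume of a divisor $L$ is
$\limsup d!\,h^0(mL)/m^d$. We use the same symbol for a line bundle and its
class. When we write $L^m$, the number $a$ is rational and $ma\in\mathbb Z$.
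Weights of a vector bundle always mean weights on its fibres.

\section{The Hassett--Keel stacks}\label{sec_stacks}
\subsection{The moduli stacks}
Let $\mathcal U_{g,n}$ be the smooth stack of connected curves of genus $g$ with
$n$ distinct smooth markings, singularities of types $A_1,\dots,A_4$, and ample
log dualizing sheaf $\omega_{\log}$. The Hodge bundle, the bundles
$\pi_*\omega_{\log}^k$, and the line bundles $\lambda,\kappa,\psi_i$ are defined
on it. The classes $\lambda$ and $\kappa$ are additive under gluing along nodes.

Assume $(g,n)\neq(2,0)$. By \cite{AFSW} there are open substacks of
$\mathcal U_{g,n}$
\[
 \M_{g,n}=X^1\subset Y^2\supset X^2\subset Y^3\supset X^3\subset Y^4\supset X^4 .
\]
The stack $Y^r$ belongs to the wall $a=a_r$, and $X^r$ to the chamber after it.
Both allow the singularities $A_1,\dots,A_r$. They forbid the following
subcurves, where attachment at a marking counts as $A_1$-attachment.
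\begin{center}
\begin{tabular}{c|l}
$Y^2$& none\\
$X^2$& $A_1$-attached elliptic tails\\
$Y^3$& $A_1$- or $A_3$-attached elliptic tails\\
$X^3$& those of $Y^3$, and $A_1/A_1$-attached elliptic chains\\
$Y^4$& those of $X^3$, and the same with $A_4$ in place of any $A_1$\\
$X^4$& those of $Y^4$, and $A_1$-attached Weierstrass chains
\end{tabular}
\end{center}
An elliptic chain consists of two-pointed curves of genus one joined by
tacnodes. We will not need the definition of a Weierstrass chain. Note that
$X^{r-1}$ is the locus in $Y^r$ of curves without an $A_r$-singularity. We use
two global theorems.
\begin{itemize}
\item[(F1)] Each $X^r$ and $Y^r$ has a proper good moduli space \cite{AFS2}. In
particular, coherent sheaves on them have finite-dimensional total cohomology.
\item[(F2)] Let $g\geq3$, and let $I_2=(1,2)$, $I_3=(2,9/4)$,
$I_4=(9/4,9/4+\epsilon)$ with $\epsilon$ small. For rational $a\in I_r$, a power
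of $L$ descends to an ample line bundle on the good moduli space of $X^r$, and
$H^0(X^r,L^m)=H^0(\M_{g,n},L^m)$ for sufficiently divisible $m$. For $a=a_r$, a
power of $L$ descends to the good moduli space of $Y^r$ \cite{AFS3}.
\end{itemize}

\subsection{The atoms}
The \emph{$A_r$-atom} is the curve $y^2=x^{r+1}$, completed by smooth points at
infinity, which we mark. Its type is $(1,1)$, $(1,2)$, $(2,1)$ for $r=2,3,4$.
Its automorphism group is $\Gm$. We normalize this group so that each $\psi_i$
has weight $1$. The remaining weights are as follows (cf.\ \cite{AFS1}).
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$r$& smoothing directions& equisingular directions&$\lambda$&$\delta$&$\kappa$\\ \hline
$2$&$4,6$&none&$1$&$12$&$1$\\
$3$&$2,3,4$&none&$1$&$12$&$2$\\
$4$&$4,6,8,10$&$-1$&$4$&$40$&$9$
\end{tabular}
\end{center}
Indeed, the smoothing directions are the coefficients of the versal deformation
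of $y^2=x^{r+1}$. The weight of $\delta$ is that of the discriminant, and the
weight of $\lambda$ is read off from the forms $x^i\,dx/y$. The equisingular
direction for $r=4$ moves the marking away from the Weierstrass point. Thus $L$
has weight $-\ell_r$ on the $A_r$-atom, where
\[
 \ell_2=a-1,\qquad \ell_3=a-2,\qquad \ell_4=4a-9 .
\]
An \emph{atom of a curve} is a subcurve isomorphic to an $A_r$-atom whose points
at infinity are nodes or markings of the curve.

\subsection{The local structure}
Let $C$ be a closed point of $Y^r$ and $G=\Aut C$. The next three facts are
proved in \cite[Sections 2 and 3]{AFSW}. In (F4) we have also applied Luna's
fundamental lemma \cite{AHR}.
\begin{itemize}
\item[(F3)] Every $A_r$-singularity of $C$ lies on an atom. Number these atoms
$1,\dots,p$. The identity component $G^\circ$ is a torus containing their
automorphism group $\Gm^p$, and $G^\circ=\Gm^p$ if $r\leq3$.
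\item[(F4)] Over an \'etale neighbourhood of $C$ in the good moduli space, $Y^r$
is $[\Spec A/G]$, where $\Spec A$ is smooth and has a fixed point over $C$. The
substacks $X^{r-1}$ and $X^r$ are the two VGIT chambers of the character of
$\delta-\psi$.
\item[(F5)] After shrinking the neighbourhood, there are
$G^\circ$-semi-invariant coordinates of the following kinds. For each atom $i$
there is an $r$-tuple $s_i$, which vanishes exactly where its singularity
persists. For each node $e$ on an atom there is $n_e$, which vanishes exactly
where the node persists. If $r=4$, there is the equisingular coordinate $c_i$ of
each atom. All remaining coordinates are $\Gm^p$-invariant.
\end{itemize}
From now on we use $r=4$ only when $g\geq3$. Then the character of
$\kappa-a_r\lambda$ on $G^\circ$ is trivial. This follows from the table if
$r\leq3$, and from (F2) if $r=4$. Hence $\delta-\psi=12\lambda-\kappa$ may be
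replaced by $\lambda$ in (F4). The $s_i$ are sections of positive powers of the
characters of the atoms. So $X^{r-1}$ is the semistable locus for $\lambda$, and
$X^r$ is the semistable locus for $\lambda^{-1}$.

\section{The strata and localization}\label{sec_loc}
In this section we fix $r$ and allow disconnected curves. Thus $X^{r-1}$, $Y^r$
and $X^r$ denote products of the stacks above over a finite list of types. The
facts (F1) and (F3)--(F5) pass to products. We also fix a finite group $H$,
acting by permutations of the factors and of the markings.

\subsection{The fixed-point components}
Let $S_k\subset Y^r$ be the locus of curves with exactly $k$ singularities of
type $A_r$. It is a smooth closed substack of codimension $rk$ in the open
substack $U_k=S_0\cup\dots\cup S_k$. We have $U_0=X^{r-1}$, and $U_k=Y^r$ for
large $k$. Let $Z_k\subset S_k$ be the locus where all $k$ singularities lie on
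atoms.

Fix a chart as in (F4) and (F5). For $I\subset\{1,\dots,p\}$, let $\gamma_I$ be
the diagonal one-parameter subgroup of $\Gm^I$. Define
\[
 S_I=\{s_i=0\text{ for }i\in I,\ \ s_j\neq0\text{ for }j\notin I\}.
\]
Let $Z_I\subset S_I$ be cut out by the coordinates $n_e$ and $c_i$ that belong to
atoms in $I$. The preimage of $S_k$ in the chart is $\coprod_{|I|=k}S_I$. The
subgroup $\gamma_I$ has positive weights in the directions normal to $S_I$, and
negative weights in the directions normal to $Z_I$ in $S_I$. It fixes $Z_I$ and
contracts $S_I$ onto $Z_I$.

\begin{lemma}\label{lem_fixed}
The locus $Z_k$ is a smooth closed substack of $S_k$, with preimage
$\coprod_{|I|=k}Z_I$ in each chart. Gluing gives an isomorphism
\[
 Z_k\cong\coprod_\Gamma\Big[\Big(\prod_{\mathrm{cores}\ v}X^{r-1}_{g_v,n_v}
 \times(B\Gm)^k\Big)\Big/\Aut\Gamma\Big].
\]
Here $\Gamma$ consists of an atomic graph for each factor, with $k$ atoms in
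total, all of type $r$.
\end{lemma}
\begin{proof}
Points of $Z_I$ lie in $Z_k$ by (F5). Let $y\in S_I\setminus Z_I$, and let
$y_0\in Z_I$ be its limit under $\gamma_I$. Suppose that $n_e(y)\neq0$ for a node
$e$ on an atom $i\in I$. Then a component of $y$ through the $i$-th singularity
specializes to a component of the atom together with at least one further
component of $y_0$. Since $\omega_{\log}$ is ample, its degree on this component
of $y$ exceeds its degree on a component of an atom. Hence $y\notin Z_k$. If all
these $n_e$ vanish, then some $c_i(y)\neq0$. The corresponding tail is not an
atom, so again $y\notin Z_k$. This proves the first assertion.

The $A_r$-atoms of a curve in $Z_k$ and their nodes are canonical, and we may
normalize those nodes in families. It remains to check that a glued curve lies in
$Y^r$ exactly when its cores lie in $X^{r-1}$. A forbidden subcurve of a core
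stays forbidden after gluing, because markings count as nodal attachments.

For the converse, suppose that the cores lie in $X^{r-1}$. There is nothing to
prove if $r=2$. If $r=3$, an elliptic tail cannot contain a whole atom, since the
part beyond the atom would be an unstable rational tail. So it either lies in a
core, or consists of one component of an atom and a core of type $(1,1)$. Both
cases are excluded, the second because $X^2_{1,1}$ is empty. If $r=4$, a
forbidden tail or chain is built from curves of genus one, so it meets
$A_4$-singularities only at its attaching points. Deleting the atoms at those
points leaves a forbidden subcurve of a core.
\end{proof}

Let $N^+$ be the restriction to $Z_k$ of the normal bundle of $S_k$ in $Y^r$, and
let $N^-$ be the normal bundle of $Z_k$ in $S_k$. On the component $\Gamma$, the
bundle $N^+$ is the sum of the smoothing directions of the atoms, and
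\begin{equation}\label{normal}
 (N^-)^\vee=\bigoplus_{e=\{h,h'\}}\psi_h\otimes\psi_{h'}\ \oplus
 \bigoplus_{\text{atoms }v,\ r(v)=4}\psi_v ,
\end{equation}
where $\psi_v$ is the character of weight one of the atom $v$. We put
\begin{equation}\label{E}
 \mathcal E=\det N^+\otimes\Sym\big(N^+\oplus(N^-)^\vee\big).
\end{equation}

\subsection{The contribution from each stratum}
\begin{proposition}\label{prop_loc}
For every $H$-equivariant vector bundle $F$ on $Y^r$,
\[
 \chi([Y^r/H],F)=\sum_{k\geq0}(-1)^{rk}\chi([Z_k/H],F\otimes\mathcal E).
\]
Only finitely many graded pieces of $\mathcal E$ contribute.
\end{proposition}
\begin{proof}
On $U_k$, the only nonzero local cohomology sheaf of $F$ along $S_k$ is in degree
$rk$. The order of the pole gives it an increasing exhaustive filtration with
quotients
\[
 F_i=F|_{S_k}\otimes\det N_{S_k}\otimes\Sym^iN_{S_k}.
\]
Let $\mathcal I$ be the ideal of $Z_k$ in $S_k$. We claim that
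$R\Gamma(S_k,\mathcal I^jF_i)=0$ for $i+j$ large.

It suffices to show that the derived pushforward to the good moduli space of
$Y^r$ vanishes. This can be checked on finitely many charts. In a chart, $S_I$ is
covered by affine opens defined by the nonvanishing of $\gamma_I$-invariant
functions. On each of them the functions have $\gamma_I$-weights $\geq0$, the
sections of $\mathcal I$ and of $N_{S_k}$ have weights $\geq1$, and the weights of
the sections of $F$ are bounded below. For $i+j$ large, the \v Cech complex of
$\mathcal I^jF_i$ therefore has only positive weights. It has no
$G^\circ$-invariants, which proves the claim.

The sheaves $\mathcal I^jF_i/\mathcal I^{j+1}F_i$ are the graded pieces of
$F\otimes\mathcal E$. They have finite-dimensional cohomology by Lemma
\ref{lem_fixed} and (F1). All the filtrations are $H$-equivariant, so the local
cohomology sequence gives
\[
 \chi([U_k/H],F)-\chi([U_{k-1}/H],F)=(-1)^{rk}\chi([Z_k/H],F\otimes\mathcal E).
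\]
Now sum over $k$.
\end{proof}

\subsection{The other side of the wall}
We use the quantization theorem in the following form \cite{Te},
\cite[Theorem 3.29]{HL}. Let a reductive group $G$ act on a smooth affine variety
$W$, with a linearization $M$. Suppose that on the centre of every unstable
Kempf--Ness stratum, the weights of an equivariant vector bundle $F$ under the
associated one-parameter subgroup have the same sign as the weight of $M$. Then
$H^*(W,F)^G\to H^*(W^{\mathrm{ss}},F)^G$ is an isomorphism.

\begin{proposition}\label{prop_quant}
There is $c>0$, depending only on $r$ and the list of types, with the following
property. Let $a>a_r$ and let $V$ be a vector bundle on $Y^r$. For $m$ large and
all integers $0\leq j_i\leq cm(a-a_r)$, the bundle
$F=V\otimes L^m\otimes\bigotimes_i\psi_i^{j_i}$ satisfies
\[
 H^*(Y^r,F)\xrightarrow{\ \sim\ }H^*(X^r,F).
\]
If $r=2$, we may take $c=1/2$.
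\end{proposition}
\begin{proof}
Again it suffices to work in finitely many charts. We apply the quantization
theorem with $M=\lambda^{-1}$. On each of the finitely many centres, $M$ has a
nonzero weight $w$, and $L^m$ has weight $m(a-a_r)w$. Choose $c$ so that, on every
centre, $c$ times the sum of the absolute values of the weights of the $\psi_i$ is
at most $|w|/2$. The weights of $V$ are bounded. So for large $m$ all weights of
$F$ have the sign of $w$.

Let $r=2$. If no factor has type $(1,1)$, then no marking lies on an atom. By
(F3) the $\psi_i$ have weight zero, so any $c$ works. If some factor has type
$(1,1)$, then $X^2$ is empty, and this factor of $Y^2$ is $[\mathbb A^2/\Gm]$ with
tangent weights $4,6$. For $c=1/2$ and large $m$, the weights of $F$ at its origin
are negative. Functions on $\mathbb A^2$ have weights $\leq0$. Hence the
pushforward of $F$ along this factor vanishes, and both sides are zero.
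\end{proof}

\section{The wall-crossing formulas}\label{sec_wc}
\subsection{The $K$-theory version}
We return to connected curves of genus $g\geq3$. For an atomic graph $\Gamma$, put
\[
 Z^q_\Gamma=\prod_{\text{cores }v}X^q_{g_v,n_v}\times\prod_{\text{atoms}}B\Gm .
\]
Thus $Z^1_\Gamma$ involves only moduli of stable curves. We pull back bundles
along the gluing map $[Z^q_\Gamma/\Aut\Gamma]\to\mathcal U_{g,n}$ without changing
their names. We define $N^\pm_\Gamma$ and $\mathcal E_\Gamma$ as in
\eqref{normal} and \eqref{E}, now using the atoms of all types.

\begin{theorem}[Main Theorem]\label{thm_main}
Let $r\in\{2,3,4\}$ and let $a\in I_r$ be rational, where $\epsilon$ is small
enough in terms of $(g,n)$. Let $V$ be any vector bundle on $\mathcal U_{g,n}$.
For all large $m$,
\[
 \chi(X^r_{g,n},V\otimes L^m)=\sum_\Gamma(-1)^{\rk N^+_\Gamma}\,
 \chi\big([Z^1_\Gamma/\Aut\Gamma],\,V\otimes L^m\otimes\mathcal E_\Gamma\big),
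\]
where $\Gamma$ runs over the atomic graphs whose atoms have type at most $r$.
\end{theorem}

By (F2), the left side is a polynomial in $m$ for all sufficiently divisible $m$,
including $m=0$. So the theorem also determines $\chi(X^r_{g,n},V)$ itself.

\begin{proof}
We show by descending induction on $q=r,\dots,1$ that
\begin{equation}\label{induction}
 \chi(X^r_{g,n},V\otimes L^m)=\sum_\Gamma(-1)^{\rk N^+_\Gamma}\,
 \chi\big([Z^q_\Gamma/\Aut\Gamma],V\otimes L^m\otimes\mathcal E_\Gamma\big),
\end{equation}
where the atoms of $\Gamma$ have types in $\{q+1,\dots,r\}$. For $q=r$ there is
only the graph with one core and no edges.

Assume \eqref{induction} for some $q\geq2$, and fix $\Gamma$. Take the part of
$V\otimes L^m\otimes\mathcal E_\Gamma$ that has weight zero for the $\Gm$ of every
atom. This is an $\Aut\Gamma$-equivariant vector bundle $F_\Gamma$ of finite rank
on $\prod_{\text{cores}}\mathcal U_{g_v,n_v}$. It is a direct sum of bundles
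\[
 V'\otimes L^m\otimes\bigotimes_h\psi_h^{j_h},
\]
where $V'$ is one of the finitely many weight components of $V$. Here $j_h=0$ for
a leg. If $h$ belongs to an edge leading to an atom $v$, then \eqref{normal} and
the positivity of the weights of $\mathcal E_\Gamma$ give
\[
 0\leq j_h\leq m\ell_{r(v)}+O(1).
\]

We check that Proposition \ref{prop_quant} applies at the wall $a_q$ to all these
summands. If $q=r$, all $j_h$ vanish. If $q=3$ and $r=4$, we need
$4a-9<c(a-2)$. This holds for small $\epsilon$, because there are finitely many
graphs. If $q=2$, we need $\max(a-2,4a-9)<(a-1)/2$, which holds when
$\epsilon\leq1/8$.

Hence $F_\Gamma$ has the same cohomology on $\prod X^q_{g_v,n_v}$ and on
$\prod Y^q_{g_v,n_v}$. Now apply Proposition \ref{prop_loc} with
$H=\Aut\Gamma$. By Lemma \ref{lem_fixed}, its terms are obtained by replacing the
cores of $\Gamma$ by atomic graphs with atoms of type $q$. The result is an atomic
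graph $\Gamma'$ with atoms of types in $\{q,\dots,r\}$.

Conversely, $\Gamma'$ determines $\Gamma$ canonically: contract the edges that do
not meet an atom of type $>q$, and regard all vertices other than these atoms as
cores. So each $\Gamma'$ occurs once, and its stack is
$[Z^{q-1}_{\Gamma'}/\Aut\Gamma']$. The tensor product of $\mathcal E_\Gamma$ with
the bundle $\mathcal E$ of Proposition \ref{prop_loc} is $\mathcal E_{\Gamma'}$,
and the signs multiply. This is \eqref{induction} for $q-1$.
\end{proof}

\subsection{The volumes and potentials}
\begin{proof}[Proof of Theorem \ref{thm_volume}]
For $a\leq1$ the divisor $L$ is nef \cite{CH,AFS3} and all $\rho_r$ vanish, so the
theorem holds. Both sides are continuous in $a$. We may therefore assume that
$a\in I_r$ is rational. Then $\rho_{r'}=0$ for $r'>r$. By (F2),
\[
 \vol(L)/d!=\lim m^{-d}\chi(X^r,L^m),
\]
where $m$ runs over sufficiently divisible integers. We apply Theorem
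\ref{thm_main} with $V=\mathcal O$. The term of $\Gamma$ is, up to its sign, the
average over $\sigma\in\Aut\Gamma$ of the trace of $\sigma$ on
\begin{equation}\label{sum}
 R\Gamma(Z^1_\Gamma,L^m\otimes\mathcal E_\Gamma)=
 \bigoplus_{(j_e),(\mu_v)}\ \bigotimes_{\text{cores }v}
 R\Gamma\Big(\M_{g_v,n_v},L^m\otimes\bigotimes_{h\in v}\psi_h^{j_h}\Big).
\end{equation}
Here $j_e\geq0$ is an integer for each edge. For each atom $v$, the index $\mu_v$
is a monomial in variables of weights $(4,6)$, $(2,3,4)$ or $(1,4,6,8,10)$,
according to the type of $v$. Its total weight is
\[
 m\ell_{r(v)}-\sum_{h\in v}j_h-w_v ,
\]
where $w_v=10,9,28$ respectively is the weight of $\det N^+$.

Put $d_v=3g_v-3+n_v$ for every vertex, so that $d=|E(\Gamma)|+\sum_v d_v$. The
monomial $\mu_v$ has $d_v+1\geq2$ variables. So \eqref{sum} has
$O(m^{|E(\Gamma)|+\sum_{\rm atoms}d_v})$ summands. Each of them has total dimension
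$O(m^{\sum_{\rm cores}d_v})$.

Let $\sigma\neq1$. Then $\sigma$ moves an edge or an atom. Otherwise it would
reverse a loop at an atom, which can happen only for $(g,n)=(2,0)$. Only the
summands fixed by $\sigma$ contribute to its trace. Their indices satisfy an
additional linear equation, $j_e=j_{\sigma e}$ or $\mu_v=\mu_{\sigma v}$. Hence
the trace is $O(m^{d-1})$.

It remains to treat $\sigma=1$. For the three types of atom, the number of
monomials of weight $N\geq 1$ is
\[
 \big(1+(-1)^N\big)\frac N{24}+O(1),\qquad \frac{N^2}{48}+O(N),\qquad
 \frac{N^4}{46080}+O(N^3).
\]
A core of type other than $(1,1)$ has trivial generic stabilizer. By the
Riemann--Roch theorem for Deligne--Mumford stacks \cite{To}, its Euler
characteristic is
\[
 m^{d_v}P_{g_v,n_v}\big((j_h/m)_h\big)+O(m^{d_v-1}),
\]
uniformly for $j_h=O(m)$. For a core $\M_{1,1}=\mathcal P(4,6)$ the leading term is
multiplied by $1+(-1)^{m(1-a)+j_h}$.

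Thus each vertex of type $(1,1)$, core or atom, carries a parity factor depending
on the index $j_e$ of its unique edge. Since $g\geq3$, different vertices of this
type have different edges. So the product of the parity factors has average $1$,
and the sum over $(j_e)$ divided by $m^d$ converges to an integral in
$u_e=j_e/m$. Finally, $(-1)^{\rk N^+_\Gamma}$ gives one minus sign for each atom of
type $3$. The limit is the term of $\Gamma$ in \eqref{G}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_potential}]
The left side is the sum \eqref{G} over possibly disconnected graphs without legs,
with a factor $\hbar^{g_v-1}$ for each vertex and $\hbar$ for each edge. Atoms of
type $3$ are bivalent, so they form maximal chains and cycles.

A cycle of length $k$ has $2k$ automorphisms. So the cycles contribute
\[
 \exp\sum_{k\geq1}\frac{\operatorname{tr}\mathsf K^k}{2k}=\det(1-\mathsf K)^{-1/2}.
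\]
A chain of length $k$ contributes $\mathsf K^k$. Each of its ends is either a
univalent atom, recorded by $J$, or a half-edge of a core. The latter is recorded
by $D(u)$, which inserts $e^{u\psi}$ at a new marking. We have $k\geq1$ if both
ends are on cores, and $k\geq0$ otherwise. Summing over $k$ gives the three terms
of the exponent, and Wick's formula gives the automorphism factors.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_regularity}]
By (F2) the volume is a polynomial on each $I_r$. For $r=3,4$, the graphs whose
atoms have type $<r$ give the same polynomial on both sides of $a_r$. The jump at
$a_r$ is therefore the sum over graphs containing an atom of type $r$. Its lowest
order term comes from the graphs with exactly one such atom. Integrating over the
edges of that atom, we find that these terms are
\[
 -\frac{(a-2)^4}{1152}\Big(G_{g-2,2}(2)+\sum_{h=1}^{g-2}G_{h,1}(2)\,G_{g-1-h,1}(2)\Big)
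 \quad\text{and}\quad
 \frac{(4a-9)^5}{230400}\,G_{g-2,1}(9/4).
\]
The formulas of the next section give $G_{1,1}(2)=0$ and $G_{2,1}(2)=1/27648$. The
other values of $G$ that occur are positive by Theorem \ref{thm_volume}, since $L$
is big in genus at least $3$ by (F2). Hence both coefficients are nonzero.
\end{proof}

\section{The genus-$3$ case}\label{sec_three}
We now compare Theorem \ref{thm_volume} with a number from classical invariant
theory. The vertex integrals that we need are \cite{Fa}
\[
 P_{0,3}=1,\qquad P_{1,1}(u)=\frac{1-a+u}{24},\qquad
 P_{1,2}(u,v)=\frac{(2-a+u+v)^2-(a-1)^2}{48},
\]
and, with $z=1+u$,
\[
 2880\,P_{2,1}(u)=\frac{43-57a+21a^2-a^3}{3}\,z+\frac{43-38a+7a^2}4\,z^2
 +(2-a)z^3+\frac5{48}z^4 .
\]
On $\M_3$, the numbers $2880\int\kappa^{6-j}\lambda^j$ for $j=0,\dots,6$ are
\[
 \frac{529671}{112},\quad\frac{128043}{112},\quad\frac{13393}{56},\quad
 \frac{6605}{168},\quad\frac{89}{21},\quad\frac8{21},\quad\frac2{63}.
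\]

Consider the graphs with an atom of type $3$. Those in which it separates the
graph cancel, because $P_{1,1}(u)+\rho_2(u)=0$ for $u\leq a-1$. Those with a single
non-separating atom of type $3$ contribute $-(a-2)^6/192$ to the volume. The cycle
of two such atoms contributes $(a-2)^6/384$. So the first flip changes the volume
polynomial by $-(a-2)^6/384$.

On $I_3$ the volume is the top self-intersection of $L$ on the good moduli space
of $X^3_{3,0}$. This space contracts onto the GIT quotient of plane quartics, and
$\mathcal O(3)$ pulls back to $28\lambda-3\delta=3\kappa-8\lambda$ \cite{HyL}. We
therefore evaluate the volume polynomial of $I_3$ at $a=8/3$ and multiply by $3^6$.
The result is
\[
 -\frac{946211}{82944}+\frac{111275}{3072}-\frac{71875}{1728}
 +\frac{78125}{4608}-\frac16=\frac5{648}.
\]
The first four terms come from the graphs with $0,1,2,3$ atoms, all of type $2$.
The last term comes from the flip.

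On the other hand, the Hilbert series of the invariants of ternary quartics has
denominator $\prod(1-t^k)$, with $k=3,6,9,12,15,18,27$, and its numerator takes
the value $50$ at $t=1$ \cite{Sh,Di}. So the degree of $\mathcal O(3)$ is
\[
 \frac{50}{1\cdot2\cdot3\cdot4\cdot5\cdot6\cdot9}=\frac5{648},
\]
in agreement with the graph sum.

\end{document}
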